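\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pn}{\mathbb{P}^2}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\car}{\mathrm{char}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Ine}{\mathrm{Ine}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ed}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}

\title[Relations in the inertia group of a cubic]{Relations in the inertia group of a smooth plane cubic}
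\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Blanc proved that the group of plane Cremona transformations fixing a smooth cubic pointwise is generated by transformations of degree $3$. We find all the relations between these generators, over any algebraically closed field: they follow from two explicit families of relations of length three.

We compute the abelianisation of the group, and show that the commutator subgroup is the kernel of the action on the normal bundle of the cubic.

Finally, we prove that two smooth cubics have isomorphic inertia groups if and only if their groups of points are abstractly isomorphic.
\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be an algebraically closed field of arbitrary characteristic, and let $\Bir(\Pn)$ be the Cremona group of the plane over $\K$. Following Gizatullin \cite{Giz94}, one attaches to an irreducible curve $C\subset\Pn$ its \emph{decomposition group} $\Dec(C)$, made of the transformations that induce a birational self-map of $C$, and its \emph{inertia group}
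\[\Ine(C)=\{g\in\Dec(C)\ |\ g_{|C}=\mathrm{id}_C\}.\]
A survey of these groups is given in \cite{BPV}. Throughout this article $C$ is a smooth cubic. We endow it with the group law whose origin $0$ is an inflexion point, and write $\iota_p(a)=-p-a$ for the third point of $C$ on the line through $p$ and $a$. The divisor defined by a point $a$ is written $(a)$.

Pan \cite{Pan} showed that $\Dec(C)$ is generated by quadratic transformations. Blanc \cite[Theorem~1]{Bla} deduced that $\Ine(C)$ is generated by its elements of degree $3$. Outside small characteristics, he also proved that its elements of finite order have order at most $6$, and that it contains a free product of groups of order $2$ indexed by $C$. Later work deals with the decomposition groups of rational curves of low degree \cite{DHZ}, and with Sarkisov factorisations in $\Dec(C)$ and the extension of $\mathrm{Aut}(C)$ by $\Ine(C)$ \cite{AdS}. To our knowledge, neither the relations between Blanc's generators nor the abelianisation of $\Ine(C)$ had been determined. We prove three theorems on these questions, after giving a name to the generators.

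\begin{defi}\label{Def:Symbol}
Let $p,a,b,c,d\in C$ satisfy $2p+a+b+c+d=0$. Let $F$ be an equation of $C$, let $G$ be a quadratic form that cuts on $C$ the divisor $2(p)+(a)+(b)+(c)+(d)$, and let $P\in\K^3$ represent $p$. Then $d_PG=\lambda\, d_PF$ for some $\lambda\in\K$. We denote by $[p;a,b,c,d]$ the rational self-map of $\Pn$ given by
\[X\longmapsto G(X)\,X-\lambda F(X)\,P,\qquad X\in\K^3.\]
\end{defi}
This map depends neither on the choices made nor on the order of $a,b,c,d$. The maps obtained are exactly the identity and the elements of degree $3$ of $\Ine(C)$ (Proposition~\ref{Prop:Cubic}).

The first theorem completes Blanc's generators to a presentation. It is the counterpart for $\Ine(C)$ of Gizatullin's presentation of $\Bir(\Pn)$ by relations of length three between quadratic maps \cite{Giz82}. The proof also gives a new proof of Blanc's theorem.

\begin{theo}\label{ThmPres}
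The group $\Ine(C)$ is presented by the generators $[p;a,b,c,d]$, where $2p+a+b+c+d=0$ and the last four entries are unordered, and by the relations
\begin{equation}\tag{R1}\label{R1}
[p;\iota_pa',\iota_pb',a'',b'']\,[p;\iota_pa,\iota_pb,a',b']=[p;\iota_pa,\iota_pb,a'',b'']
\end{equation}
for all $p$ and all $a+b=a'+b'=a''+b''$, and
\begin{equation}\tag{R2}\label{R2}
\begin{split}
&[r;\,q,\,-r-p,\,p+h,\,-q-r-h]\\
&\qquad\cdot[q;\,p,\,-q-r,\,r+h,\,-p-q-h]\\
&\qquad\qquad\cdot[p;\,r,\,-p-q,\,q+h,\,-r-p-h]=1
\end{split}
\end{equation}
for all $p,q,r,h$.

More generally, let $A$ be any subgroup of $C$. The elements of $\Ine(C)$ whose base-points all lie over $A$ form a subgroup $\Ine_A(C)$, which has the same presentation with all the points taken in $A$.
\end{theo}
In particular, $\Ine_A(C)$ is finitely presented when $A$ is finite.

The second theorem describes the abelian quotients. If $t$ is an equation of $C$ at its generic point, the \emph{normal multiplier}
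\[\nu\colon\Ine(C)\to\K(C)^*,\qquad \nu(g)=\Big(\frac{t\circ g}{t}\Big)_{|C},\]
is a homomorphism that does not depend on $t$. It plays the role of the tame character in the analogy with ramification theory of \cite{Giz94}. We view $\Div(C)$ as the group ring of $C$, and denote by $I$ the ideal of divisors of degree $0$. Thus $I^2$ is the group of principal divisors, and $I^3$ is the free abelian subgroup spanned by the divisors
\[(a+b+c)-(a+b)-(b+c)-(c+a)+(a)+(b)+(c)-(0).\]

\begin{theo}\label{ThmAb}
The kernel of $\nu$ is the commutator subgroup of $\Ine(C)$. The constants in the image of $\nu$ form the group $\mu(\K)$ of all roots of unity, and $\dv\circ\,\nu$ induces an exact sequence
\[1\to\mu(\K)\to\Ine(C)^{\ab}\to I^3\to 0.\]
\end{theo}

\begin{coro}\label{CoroReg}
An element $g\in\Ine(C)$ is birationally conjugate to an automorphism of a smooth projective surface if and only if $\nu(g)$ is a root of unity, and every root of unity occurs. These elements form a normal subgroup, which contains all commutators and has quotient $I^3$.
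\end{coro}

Only the group law of $C$ appears in Theorem~\ref{ThmPres}. The third theorem says that the abstract group of points is exactly what $\Ine(C)$ remembers of the curve.

\begin{theo}\label{ThmIso}
Let $C$ and $C'$ be smooth plane cubics over algebraically closed fields $\K$ and $\K'$. Every homomorphism of abstract groups $\alpha\colon C(\K)\to C'(\K')$ induces a homomorphism
\[\alpha_*\colon\Ine(C)\to\Ine(C'),\qquad [p;a,b,c,d]\mapsto[\alpha p;\alpha a,\alpha b,\alpha c,\alpha d].\]
The groups $\Ine(C)$ and $\Ine(C')$ are isomorphic if and only if the groups $C(\K)$ and $C'(\K')$ are isomorphic.
\end{theo}

\begin{coro}\label{CoroHopf}
All smooth complex plane cubics have isomorphic inertia groups. Over any $\K$, the group $\Ine(C)$ has a surjective endomorphism which is not injective.
\end{coro}
In contrast, the complex Cremona group has no such endomorphism \cite{Des}.

\section{Reminders}
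Let $D=\sum n_a(a)$ be an effective divisor on $C$. We denote by $S_D\to\Pn$ the blow-up, for each $a$, of the first $n_a$ points of $C$ over $a$: the point $a$, then the point of the strict transform of $C$ above it, and so on. The strict transform, still called $C$, is an anticanonical curve of $S_D$. The group $\Pic(S_D)$ has an orthogonal basis formed by the class $\ell_0$ of a line and the total transforms $e_{a,i}$, $1\le i\le n_a$, of the points blown up.

The restriction to $C$ of a class $v$ is determined by its \emph{degree} $\deg v=v\cdot C$ and by its sum $\bar v\in C$, which we call the \emph{position} of $v$. Thus
\[\deg\ell_0=3,\qquad\bar\ell_0=0,\qquad\deg e_{a,i}=1,\qquad\bar e_{a,i}=a.\]

Recall that the multiplicities $k_i$ of the base-points of a Cremona transformation of degree $d$ satisfy $\sum k_i=3d-3$, and that they are $2,1,1,1,1$ if $d=3$. The first assertion of the next lemma is a special case of \cite[Theorem~1.3]{Pan}.

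\begin{lemm}\label{Lem:Base}
Let $g\in\Ine(C)$. The base-points of $g$ are the points blown up by $S_{D(g)}\to\Pn$, for a unique effective divisor $D(g)$. For every effective divisor $E$, the map $g$ lifts to an isomorphism $S_{D(g)+E}\to S_{D(g^{-1})+E}$ which is the identity on $C$. The class $g^*\ell_0$ determines $g$.
\end{lemm}
\begin{proof}
Let $d$ be the degree of $g$. As $g_{|C}$ is the identity, the trace on $C$ of the linear system of $g$ has a fixed part of degree $3d-3$. This degree is the sum of the $k_i$ over the base-points lying on $C$, as proper or infinitely near points. So all base-points lie on $C$. The minimal resolution of $g$ gives the isomorphism for $E=0$, and it lifts to further blow-ups of points of $C$. Finally, two elements with the same class $g^*\ell_0$ differ by a linear map that fixes $C$ pointwise, and are therefore equal.
\end{proof}

Let $A\subset C$ be a subgroup. We denote by $\Lambda$ the union, under pull-back, of the lattices $\Pic(S_D)$ for $D$ supported in $A$. All its elements have their position in $A$. The isomorphisms of Lemma~\ref{Lem:Base} preserve positions, so if $D(g)$ is supported in $A$, then so is $D(g^{-1})$. They also show that $D(fg)\le D(f)+D(g)$. Hence $\Ine_A(C)$ is a group. Each of its elements $g$ induces an isometry $g^*$ of $\Lambda$ that preserves degrees and positions, and $(fg)^*=g^*f^*$.

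A class $\alpha$ of square $-2$ defines the reflection $v\mapsto v+(v\cdot\alpha)\alpha$. Suppose that $n=\deg D\ge4$ and number the exceptional classes $e_1,\dots,e_n$. The \emph{Weyl group} $W_D$ is generated by the reflection $s_0$ in $\ell_0-e_1-e_2-e_3$ and the reflections $s_i$ in $e_i-e_{i+1}$, $1\le i<n$. We use two classical facts.

\begin{prop}\label{Prop:Weyl}
1. {\rm(\cite[Chapter~V, \S4]{Bou})} The group $W_D$ is presented by the relations $s_i^2=1$ and $(s_is_j)^{m_{ij}}=1$ for $i<j$, where $m_{03}=3$, $m_{i,i+1}=3$ for $i\ge1$, and $m_{ij}=2$ otherwise.

2. {\rm(Nagata \cite{Nag}; see also \cite{Har})} The pull-back of a line by any birational morphism $S_D\to\Pn$ belongs to the orbit $W_D\ell_0$.
\end{prop}

Let $N$ be the group of isometries of $\Lambda$ generated by the reflections in the classes $\alpha$ such that
\begin{equation}\label{Eq:Nodal}
\alpha^2=-2,\qquad\deg\alpha=0,\qquad\bar\alpha=0.
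\end{equation}
It preserves degrees and positions, and is normalised by $g^*$ for each $g\in\Ine_A(C)$. The following argument is standard in the theory of anticanonical surfaces (compare \cite{Har,McM}).

\begin{lemm}\label{Lem:Nodal}
If $f,g\in\Ine_A(C)$ and $f^*\ell_0\in Ng^*\ell_0$, then $f=g$.
\end{lemm}
\begin{proof}
Choose $S=S_D$ such that $\Pic(S)$ contains the two classes and the finitely many classes $\alpha$ used to pass from one to the other. Let $\alpha\in\Pic(S)$ satisfy \eqref{Eq:Nodal}, so that there is an exact sequence
\[0\to\mathcal O_S(\alpha+K_S)\to\mathcal O_S(\alpha)\to\mathcal O_C\to0.\]
If $h^0(\alpha)=0$, then $h^0(\alpha+K_S)=0$ and $h^1(\alpha+K_S)>0$. As $\chi(\alpha+K_S)=0$, we get $h^0(-\alpha)=h^2(\alpha+K_S)>0$. So $\alpha$ or $-\alpha$ is effective, and $\alpha^\perp$ does not meet the ample cone.

The reflections in these classes generate a discrete reflection group of the hyperbolic space attached to $\Pic(S)$, and we have shown that the nef classes $f^*\ell_0$ and $g^*\ell_0$ lie in the same closed chamber. A closed chamber meets each orbit only once \cite[Chapter~5]{VS}. Hence $f^*\ell_0=g^*\ell_0$ and $f=g$.
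\end{proof}

\section{Examples}
We first describe the de Jonqui\`eres transformations of $\Ine(C)$ centred at a point $p\in C$, then the cubic ones, and then the relations \eqref{R1} and \eqref{R2}. The transformations themselves already appear in \cite{Bla}.

Choose coordinates such that $p=(1:0:0)$ and
\[F=x^2y+xF_2(y,z)+F_3(y,z).\]
In the chart $z=1$, let $\xi\in\K(C)$ be the restriction of $x$. The extension $\K(C)=\K(y)(\xi)$ of $\K(y)$ is quadratic and Galois, with involution $\iota_p^*$. Writing $\xi'=\iota_p^*\xi$, we have $F(x,y,1)=y(x-\xi)(x-\xi')$. To a non-zero function $u=\alpha\xi+\beta$, with $\alpha,\beta\in\K(y)$, we associate the map
\[j_p(u)\colon(x,y)\dashrightarrow\Big(x-\frac{\alpha(x-\xi)(x-\xi')}{\alpha x+\beta},\ y\Big).\]

\begin{lemm}\label{Lem:Jonq}
The map $j_p$ is a homomorphism $\K(C)^*\to\Ine(C)$, trivial on the $\iota_p$-invariant functions, and $\nu(j_p(u))=\iota_p^*u/u$.
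\end{lemm}
\begin{proof}
The first component of $j_p(u)$ is the homography
\[x\mapsto\frac{(\beta+\alpha(\xi+\xi'))x-\alpha\xi\xi'}{\alpha x+\beta},\]
which is defined over $\K(y)$, has determinant $u\cdot\iota_p^*u\neq0$, and fixes $\xi$ and $\xi'$. So $j_p(u)\in\Ine(C)$. Its normal multiplier is the derivative of the homography at $\xi$, namely $1-\alpha(\xi-\xi')/u=\iota_p^*u/u$. A homography fixing $\xi$ and $\xi'$ is determined by its derivative at $\xi$, and the other assertions follow.
\end{proof}

We say that the symbol $[p;a,b,c,d]$ is \emph{split} if, after reordering, $b=\iota_pa$ and $d=\iota_pc$.

\begin{prop}\label{Prop:Cubic}
Let $g=[p;a,b,c,d]$.

1. We have $g=j_p(u)$ for any function $u$ whose divisor is congruent to $(a)+(b)+(c)+(d)$ modulo $(1+\iota_p)\Div(C)$.

2. If the symbol is split, $g$ is the identity. Otherwise $g$ has degree $3$ and $g^*\ell_0=3\ell_0-2e-e_1-e_2-e_3-e_4$, where $e,e_1,\dots,e_4$ are distinct basis vectors of positions $p,a,b,c,d$.

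3. Every element of degree $3$ of $\Ine(C)$ is of this form.
\end{prop}
\begin{proof}
In the coordinates above, $G=\lambda xy+G_2(y,z)$ and $g=(xG-\lambda F:yG:zG)$. So $g=j_p(u)$ for $u=(G/z^2)_{|C}=\lambda y\xi+G_2(y,1)$. Since the line $z=0$ passes through $p$, the divisor of $u$ is as required. The group $(1+\iota_p)\Div(C)$ consists of the divisors pulled back from $C/\iota_p=\mathbb P^1$, so any other choice of $u$ differs from this one by an invariant function. This proves the first assertion.

The symbol is split if and only if $G=0$ is the union of two lines through $p$, that is, if and only if $\lambda=0$. In this case $g$ is the identity. If $\lambda\ne0$, the three components of $g$ are coprime and singular at $p$, so $g$ has degree $3$ and $p$ is its double base-point. The fixed part of the trace of its linear system on $C$ is cut by $G$, which gives the positions of the other four base-points.

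Let now $f\in\Ine(C)$ have degree $3$. On $C$, its components are $x,y,z$ multiplied by a section of $\mathcal O_C(2)$. Hence $f(X)=G(X)X-F(X)P$ for a quadratic form $G$ and a vector $P$, both non-zero. Take coordinates with $P=(1,0,0)$. In the chart $z=1$, the map preserves $y$ and sends $x$ to $(xG-F)/G$, a fraction in lowest terms over $\K(y)$. Since $f$ is birational, $G$ and $xG-F$ have degree at most $1$ in $x$. Thus $F(P)=G(P)=0$ and $d_PG=d_PF$, so $f$ is as in Definition~\ref{Def:Symbol}.
\end{proof}

\begin{prop}\label{Prop:Rel}
The relations \eqref{R1} and \eqref{R2} hold in $\Ine(C)$.
\end{prop}
\begin{proof}
By Proposition~\ref{Prop:Cubic}, $[p;\iota_pa,\iota_pb,a',b']=j_p(u)$ with $\dv u=(a')+(b')-(a)-(b)$. This gives \eqref{R1}.

The set of $(p,q,r,h)\in C^4$ satisfying \eqref{R2} is closed. Indeed, the coefficients of the three triples of cubic forms given by Definition~\ref{Def:Symbol} can locally be chosen as regular functions of $(p,q,r,h)$. Their composite is a non-zero triple of forms, since the maps are birational, and \eqref{R2} says that it is proportional to $(x,y,z)$. We may thus assume that $(p,q,r,h)$ is general.

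Embed $C$ in a second plane by the complete linear system of degree $3$ and sum $h$, and consider the triples of points
\begin{equation}\label{Eq:Triples}
\begin{gathered}
T_1=\{r+h,\,p+h,\,-r-p\},\qquad T_2=\{p+h,\,q+h,\,-p-q\},\\
T_3=\{q+h,\,r+h,\,-q-r\}.
\end{gathered}
\end{equation}
They involve six distinct points, no three of which have sum $h$; so no three are collinear in the second plane. Each $T_i$ has sum $2h$, hence the conics through $T_i$ cut residually on $C$ the complete system of degree $3$ and sum $0$. There is therefore a quadratic map $\psi_i$ from the second plane to $\Pn$, with base-points $T_i$, which induces the identity of $C$. We have $\psi_j\psi_i^{-1}\in\Ine(C)$.

Blow up the six points, identify them with their exceptional classes, and let $\ell$ be the class of a line of the second plane, so that $\bar\ell=h$. For a triple $T$, write $\ell_T=2\ell-\sum_{e\in T}e$. If $T=\{e,e_1,e_2\}$ and $T'=\{e,e_1',e_2'\}$ are two of our triples, then
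\begin{equation}\label{Eq:Transition}
\ell_{T'}=3\ell_T-2(\ell-e_1-e_2)-(\ell-e-e_1)-(\ell-e-e_2)-e_1'-e_2'.
\end{equation}
The last five classes are those of disjoint exceptional curves, which $|\ell_T|$ contracts onto their positions. By Proposition~\ref{Prop:Cubic}, the transition map from $T$ to $T'$ is therefore
\begin{equation}\label{Eq:Symbol}
[c;\,\iota_c\bar e_1,\,\iota_c\bar e_2,\,\bar e_1',\,\bar e_2'],\qquad\text{where } c=\bar e-h.
\end{equation}
For $(T,T')=(T_3,T_1)$, $(T_2,T_3)$ and $(T_1,T_2)$, formula \eqref{Eq:Symbol} gives the three factors of \eqref{R2}, from left to right. Their product is $(\psi_1\psi_3^{-1})(\psi_3\psi_2^{-1})(\psi_2\psi_1^{-1})=1$.
\end{proof}

\section{The relations between the cubic elements}
In this section we prove Theorem~\ref{ThmPres}. We fix the subgroup $A\subset C$, and denote by $\cG$ the abstract group defined by the presentation of the theorem, with points in $A$. Propositions~\ref{Prop:Cubic} and~\ref{Prop:Rel} give a homomorphism
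\[\pi\colon\cG\to\Ine_A(C).\]
By \eqref{R1}, the split symbols are trivial in $\cG$ (take the three pairs equal), and the inverse of a symbol is a symbol (take $a''=a$ and $b''=b$). We shall work with all the classes of the Weyl orbit of $\ell_0$, nef or not. This avoids any discussion of special configurations of points.

Let $W$ be the union of the groups $W_D$, for $D$ supported in $A$. It acts on $\Lambda$ and preserves degrees, but not positions. Put
\[\cX=W\ell_0,\qquad\cX_0=\{m\in\cX\ |\ \bar m=0\}.\]
The \emph{points} of $\ell\in\cX$ are the elements of
\[\cP(\ell)=\{e\in\Lambda\ |\ e\cdot\ell=0,\ e^2=-1,\ \deg e=1\}.\]
The points of $\ell_0$ are the $e_{a,i}$, and $\cP(w\ell_0)=w\cP(\ell_0)$. So $\ell$ and its points form an orthogonal basis of $\Lambda$. Since $w$ moves only finitely many $e_{a,i}$, \emph{each element of $A$ is the position of infinitely many points of $\ell$.}

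A \emph{triple} of $\ell$ is a set $T$ of three points of $\ell$. The class $\ell_T=2\ell-\sum_{e\in T}e$ belongs to $\cX$, and
\[\ell_T\cdot\ell_{T'}=4-|T\cap T'|.\]
We make $\cX$ into a graph by calling $\ell$ and $\ell'$ \emph{neighbours} if $\ell\cdot\ell'=2$. The neighbours of $\ell$ are exactly the $\ell_T$: if $\ell'=2\ell-\sum k_ee$ lies in $\cX$, then $\sum k_e=\sum k_e^2=3$. By a \emph{triangle} we mean a set $\{\ell,\ell_T,\ell_{T'}\}$ with $|T\cap T'|=2$.

\begin{lemm}\label{Lem:SC}
The graph $\cX$ is connected, and becomes simply connected when its triangles are filled in.
\end{lemm}
\begin{proof}
A word $s_{i_1}\cdots s_{i_k}$ in the generators of some $W_D$ defines the sequence of vertices $s_{i_1}\cdots s_{i_j}\ell_0$, $0\le j\le k$. Two consecutive terms are neighbours if the letter added is $s_0$, and equal otherwise. So each word gives a path, and $\cX$ is connected.

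The neighbours of $w\ell_0$ are the $w\sigma s_0\ell_0$, where $\sigma$ is a finitely supported permutation of $\cP(\ell_0)$. Hence every path starting at $\ell_0$ comes from a word, for $D$ large enough. If the path is closed, the word represents an element fixing $\ell_0$, that is, a permutation of $e_1,\dots,e_n$. Adding letters $s_i$ with $i\ge1$, we may assume that it represents the identity.

By Proposition~\ref{Prop:Weyl}, the word can then be reduced to the empty word by inserting and deleting Coxeter relators. Each such operation inserts or deletes a $W$-translate of the closed path of a relator. This path is constant if the relator does not contain $s_0$. It goes back and forth along one edge for $s_0^2$ and for $(s_0s_i)^2$, $i\ne 3$. For $(s_0s_3)^3$, it goes around the triangle formed by $\ell_0$, $2\ell_0-e_1-e_2-e_3$ and $2\ell_0-e_1-e_2-e_4$.
\end{proof}

For $m,m'\in\cX_0$, we define an element $\gamma(m',m)\in\cG$ in two cases. If $m\cdot m'\in\{1,2\}$, we put $\gamma(m',m)=1$. If
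\begin{equation}\label{Eq:Step}
m'=3m-2e-e_1-e_2-e_3-e_4
\end{equation}
for five distinct points of $m$, then $2\bar e+\sum\bar e_i=0$, and we put $\gamma(m',m)=[\bar e;\bar e_1,\bar e_2,\bar e_3,\bar e_4]$. Note that the right-hand side of \eqref{Eq:Step} always lies in $\cX$ and has a neighbour in common with $m$: it equals $\ell_T$ for $\ell=2m-e-e_1-e_2$ and $T=\{m-e_1-e_2,e_3,e_4\}$.

Let $\ell\in\cX$, put $h=\bar\ell$, and let $U(\ell)$ be the set of neighbours of $\ell$ that belong to $\cX_0$. These are the $\ell_T$ such that the positions of the points of $T$ have sum $2h$; we call such triples \emph{admissible}. Any two points of $\ell$ lie in infinitely many admissible triples.

If $T=\{e,e_1,e_2\}$ and $T'=\{e,e_1',e_2'\}$ are admissible, then $\gamma(\ell_{T'},\ell_T)$ is defined and is given by formula \eqref{Eq:Symbol}. When $T\cap T'=\{e\}$, this follows from the identity \eqref{Eq:Transition}. When $|T\cap T'|\ge2$, we have $\gamma(\ell_{T'},\ell_T)=1$, and the symbol \eqref{Eq:Symbol} is split because $\{\bar e_1,\bar e_2\}=\{\bar e_1',\bar e_2'\}$.

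We call \emph{labelling at $\ell$} a map $u\colon U(\ell)\to\cG$ such that
\[u(m')=\gamma(m',m)\,u(m)\quad\text{whenever } m\cdot m'\le3,\]
that is, whenever the corresponding triples meet.

\begin{lemm}\label{Lem:Local}
There is exactly one labelling at $\ell$ with a prescribed value at a prescribed element of $U(\ell)$.
\end{lemm}
\begin{proof}
We write $T$ in place of $\ell_T$; all triples are admissible. We claim that
\begin{equation}\label{Eq:Cocycle}
\gamma(T_3,T_2)\,\gamma(T_2,T_1)=\gamma(T_3,T_1)
\end{equation}
whenever $T_1,T_2,T_3$ meet pairwise. If they have a common point, this is \eqref{R1}, by \eqref{Eq:Symbol}. In particular $\gamma(T,T')=\gamma(T',T)^{-1}$. Otherwise, choose points in $T_1\cap T_2$, $T_2\cap T_3$ and $T_3\cap T_1$. They are distinct, and we write their positions as $p+h$, $q+h$ and $r+h$. The positions of the three triples are then those of \eqref{Eq:Triples}, and \eqref{Eq:Cocycle} is the relation \eqref{R2}.

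Let $T_0$ be the prescribed triple, $u_0$ the prescribed value, and fix $o\in T_0$. Every triple $T$ meets some triple $Z$ containing $o$, so we must put
\[u(T)=\gamma(T,Z)\,\gamma(Z,T_0)\,u_0.\]
If $Z'$ is another choice, \eqref{Eq:Cocycle} applied to $T,Z,Z'$ and to $Z,Z',T_0$ shows that the value is the same. If $T$ and $T'$ share a point $e$, choose $Z$ containing both $o$ and $e$. Then \eqref{Eq:Cocycle} gives $u(T')=\gamma(T',T)u(T)$.
\end{proof}

\begin{prop}\label{Prop:Global}
There is a map $s\colon\cX_0\to\cG$ such that $s(\ell_0)=1$, and $s(m')=\gamma(m',m)s(m)$ for all $m,m'\in\cX_0$ related by \eqref{Eq:Step}.
\end{prop}
\begin{proof}
Let $\ell$ and $\ell'=\ell_V$ be neighbours. The set $U(\ell)\cap U(\ell')$ consists of the $\ell_T$ with $T$ admissible and $|T\cap V|=2$. It is not empty, and any two such triples meet. So a labelling at $\ell$ and a labelling at $\ell'$ that agree at one element of this set agree on all of it; we then call them \emph{compatible}. By Lemma~\ref{Lem:Local}, compatibility is a bijection between the labellings at $\ell$ and those at $\ell'$.

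Let $\{\ell,\ell_V,\ell_{V'}\}$ be a triangle. An admissible triple formed by $V\cap V'$ and a point outside $V\cup V'$ gives an element of $U(\ell)\cap U(\ell_V)\cap U(\ell_{V'})$. The composite of the three bijections around the triangle preserves the value at this element, and is therefore the identity. By Lemma~\ref{Lem:SC}, we can choose a labelling $u_\ell$ at each $\ell\in\cX$ in such a way that neighbours carry compatible labellings.

Let $m\in\cX_0$. It belongs to $U(m_V)$ for every triple $V$ of $m$. If $|V\cap V'|=2$, then $m_V$ and $m_{V'}$ are neighbours, so $u_{m_V}(m)=u_{m_{V'}}(m)$. Changing one point at a time, we see that $u_\ell(m)$ has the same value for all neighbours $\ell$ of $m$; call it $s(m)$. Two classes related by \eqref{Eq:Step} have a common neighbour, so $s$ satisfies the required identity. It remains to multiply $s$ on the right by $s(\ell_0)^{-1}$.
\end{proof}

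\begin{proof}[Proof of Theorem~\ref{ThmPres}]
\emph{The map $\pi$ is injective.} It suffices to show that for each $w\in\cG$, the class $m=\pi(w)^*\ell_0$ belongs to $\cX_0$ and satisfies $s(m)=w$. This is true for $w=1$, and every element of $\cG$ is a product of non-split symbols. Assume it for $w$, and let $\sigma=[p;a,b,c,d]$ be non-split. The isometry $\pi(w)^*$ sends the points of $\ell_0$ to points of $m$ with the same positions. By Proposition~\ref{Prop:Cubic}, the class
\[m'=\pi(\sigma w)^*\ell_0=\pi(w)^*\pi(\sigma)^*\ell_0\]
has therefore the form \eqref{Eq:Step}, with points of positions $p,a,b,c,d$. Hence $m'\in\cX_0$ and $s(m')=\sigma s(m)=\sigma w$.

\emph{The map $\pi$ is surjective.} Call $m\in\cX_0$ \emph{good} if $Nm$ contains $g^*\ell_0$ for some $g\in\pi(\cG)$. We show that if $m$ is good and $m,m'\in U(\ell)$ satisfy $m\cdot m'\le3$, then $m'$ is good.

If $m\cdot m'=1$, then $m'=m$. If $m\cdot m'=2$, the class $m'-m$ satisfies \eqref{Eq:Nodal} and its reflection sends $m$ to $m'$. There remains the case \eqref{Eq:Step}. Put $f=\pi(\gamma(m',m))$, and choose $n\in N$ and $g\in\pi(\cG)$ with $nm=g^*\ell_0$. The isometry $(g^*)^{-1}n$ preserves degrees and positions and sends $m$ to $\ell_0$. It thus sends $m'$ to a class
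\[m''=3\ell_0-2e'-e_1'-e_2'-e_3'-e_4',\]
where $e',e_i'$ are points of $\ell_0$ with the same positions as $e,e_i$.

We claim that $m''\in Nf^*\ell_0$. If the symbol $\gamma(m',m)$ is not split, $m''$ and $f^*\ell_0$ differ by a finitely supported permutation of $\cP(\ell_0)$ that preserves positions, and such a permutation lies in $N$. If it is split, then $f=1$ and, after reordering, the classes $\ell_0-e'-e_1'-e_2'$ and $\ell_0-e'-e_3'-e_4'$ satisfy \eqref{Eq:Nodal}. They are orthogonal, and the product of their reflections sends $\ell_0$ to $m''$. This proves the claim. As $g^*$ normalises $N$, we obtain $m'\in N(fg)^*\ell_0$, so $m'$ is good.

Any two admissible triples of $\ell$ meet a third one. So if one element of $U(\ell)$ is good, all of them are. The sets $U(\ell)$ cover $\cX_0$, those of two neighbours intersect, and $\cX$ is connected. Since $\ell_0$ is good, every element of $\cX_0$ is good. Finally, let $f\in\Ine_A(C)$. By Proposition~\ref{Prop:Weyl}, we have $f^*\ell_0\in\cX_0$. This class is good, and Lemma~\ref{Lem:Nodal} shows that $f\in\pi(\cG)$.
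\end{proof}

\section{The normal multiplier and the abelianisation}
In this section we prove Theorem~\ref{ThmAb} and Corollary~\ref{CoroReg}. We write $\delta(g)=\dv\nu(g)$, and use additive notation in $\Ine(C)^{\ab}$. For $x\in I$, we denote by $\bar x\in C$ the sum of $x$, so that $\bar x=0$ if and only if $x\in I^2$. The divisors $x_p=(p)-(0)$, $p\neq0$, form a basis of $I$.

\begin{lemm}\label{Lem:Image}
The image of $\delta$ is $I^3$.
\end{lemm}
\begin{proof}
The images of the $j_p$ generate $\Ine(C)$, so the image of $\delta$ is $\sum_p(\iota_p-1)I^2$. The map $\iota_0$ is a ring automorphism of $\Div(C)$. It acts by $-1$ on $I/I^2$, hence trivially on $I^2/I^3$. Since $\iota_pD=(-p)\cdot\iota_0D$, each $\iota_p$ acts trivially on $I^2/I^3$, and the image is contained in $I^3$. Conversely, the image contains the divisors $(\iota_p-\iota_0)D=x_{-p}\cdot\iota_0D$ for $D\in I^2$, and these generate $I^3$.
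\end{proof}

To find the kernel of $\delta$ in $\Ine(C)^{\ab}$, we translate the question into one about chains in a graph. Put
\[M_p=\Div(C)/(1+\iota_p)\Div(C),\qquad M=\bigoplus_{p\in C}M_p,\]
and let $\ed pa\in M_p$ be the class of $(a)$. We think of it as an edge from $a$ to $\iota_pa$; we have $\ed p{\iota_pa}=-\ed pa$. The boundary map $\partial\colon M\to\Div(C)$ sends $\ed pa$ to $(\iota_pa)-(a)$.

Let $B_p\subset M_p$ be the image of $I^2$, and $B=\bigoplus B_p$. The element $j_p(u)$ only depends on the class of $\dv u$ in $B_p$. The maps $j_p$ therefore define a surjective homomorphism
\[j\colon B\to\Ine(C)^{\ab},\qquad\text{with }\ \delta\circ j=\partial,\]
which sends $\ed pa+\ed pb+\ed pc+\ed pd$ to the class of $[p;a,b,c,d]$.

The degree of an element of $M_p$ is well defined modulo $2$. Let $M^+\subset M$ consist of the elements whose components all have even degree. Sending a divisor of degree $2k$ and sum $a$ to $a+kp$ defines a homomorphism $\theta_p$ from the even part of $M_p$ to $C$, with kernel $B_p$. So $B$ is the kernel of
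\[\theta\colon M^+\to\Div(C)\otimes_\Z C,\qquad\theta\Big(\sum z_p\Big)=\sum(p)\otimes\theta_p(z_p).\]

Let $\Gamma$ be the free product of groups $\{1,\rho_p\}$ of order $2$, indexed by $p\in C$. It acts transitively on $C$, with $\rho_p$ acting as $\iota_p$. An element $w\in\Gamma$ and a starting point $a$ determine a chain $\ch(w,a)\in M$, by the rules
\[\ch(\rho_p,a)=\ed pa,\qquad\ch(ww',a)=\ch(w,w'a)+\ch(w',a).\]
In particular, $\ch(\cdot,a)$ is a homomorphism on the stabiliser of $a$, and
\begin{equation}\label{Eq:Conj}
\ch(w\tau w^{-1},wa)=\ch(\tau,a)\qquad\text{if }\tau a=a.
\end{equation}
The element $(\rho_r\rho_q\rho_p)^2$ acts trivially on $C$. Its chain starting at $a$ is a hexagon $H(p,q,r;a)$, namely
\begin{equation}\label{Eq:Hex}
\begin{split}
H(p,q,r;q+h)={}&\ed p{q+h}+\ed q{-p-q-h}+\ed r{p+h}\\
&+\ed p{-r-p-h}+\ed q{r+h}+\ed r{-q-r-h}.
\end{split}
\end{equation}
It lies in $M^+$, and
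\begin{equation}\label{Eq:ThetaHex}
\theta(H(p,q,r;a))=(p)\otimes(q-r)+(q)\otimes(r-p)+(r)\otimes(p-q).
\end{equation}
Let $R\subset B$ be the subgroup generated by the differences $H(p,q,r;a)-H(p,q,r;a')$. The relation \eqref{R2} gives an element of $\ker j$ which is a sum of twelve edges, and the six of them that depend on $h$ are those of \eqref{Eq:Hex}. Comparing two values of $h$, we obtain
\[j(R)=0.\]

\begin{lemm}\label{Lem:Eta}
There is a homomorphism $\eta\colon\bigwedge^2I\to M^+/R$ with the following properties.
\begin{enumerate}
\item $\eta(x_p\wedge x_q)$ is the class of $H(q,0,p;0)$.
\item $\theta(\eta(x\wedge y))=x\otimes\bar y-y\otimes\bar x$ for all $x,y\in I$.
\item $\eta(x\wedge y)=0$ for all $x,y\in I^2$.
\item If $z\in B$ and $\partial z=0$, the class of $z$ belongs to the image of $\eta$.
\end{enumerate}
\end{lemm}
\begin{proof}
The subgroup $\Gamma^+\subset\Gamma$ of words of even length is free on the elements $t_p=\rho_0\rho_p$, $p\ne0$. We identify its abelianisation with $I$ by $t_p\mapsto x_p$. An element of $\Gamma^+$ with image $x$ acts on $C$ as the translation by $\bar x$, and conjugation by $\rho_0$ induces $-1$ on $I$. The commutator subgroup $Q$ of $\Gamma^+$ is generated by conjugates of the elements
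\[t_pt_qt_p^{-1}t_q^{-1}=\rho_0(\rho_p\rho_0\rho_q)^2\rho_0.\]
By \eqref{Eq:Conj} and the definition of $R$, for $\tau\in Q$ the class of $\ch(\tau,a)$ in $M^+/R$ does not depend on $a$. This defines a homomorphism $Q\to M^+/R$ which is invariant under conjugation. Its value on a commutator $ww'w^{-1}w'^{-1}$ is consequently additive in $w$ and in $w'\in\Gamma^+$, and alternating. We obtain a homomorphism $\eta$ satisfying (1), whose image contains the class of $\ch(\tau,0)$ for all $\tau\in Q$.

Property (2) follows from (1) and \eqref{Eq:ThetaHex}. Elements of $I^2$ lift to elements of $\Gamma^+$ that fix $0$, and $\ch(\cdot,0)$ vanishes on the commutator of two such elements. This gives (3).

Let $z$ be as in (4). Write it as a sum of edges with positive coefficients. As $\partial z=0$, these edges can be arranged into closed paths. Using \eqref{Eq:Conj} to move their starting points to $0$, we get $z=\ch(w,0)$ for some $w\in\Gamma$ that fixes $0$. Since $z\in M^+$, each letter $\rho_p$ occurs an even number of times in $w$. So $w\in\Gamma^+$, and its image in $I$ has the form $2x$. The point $e=\bar x$ satisfies $2e=0$, because $w$ fixes $0$.

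Let $\beta\in\Gamma^+$ be a lift of $x$. Then $w=\tau\cdot(\beta\rho_0\beta^{-1})\cdot\rho_0$ with $\tau\in Q$. The element $\rho_0$ fixes $\beta^{-1}(0)=e$, so the three factors fix $0$, and \eqref{Eq:Conj} gives
\[z=\ch(\tau,0)+\ed0e+\ed00.\]
The map $(\deg\otimes\mathrm{id})\circ\theta\colon M^+\to C$ vanishes on $z$. By (2) it also vanishes on $\ch(\tau,0)$, and it sends $\ed0e+\ed00$ to $e$. Hence $e=0$. As $2\ed00=0$, we conclude that $z=\ch(\tau,0)$.
\end{proof}

For $n\ge1$ and $p,q$ in the $n$-torsion subgroup $C[n]$, put
\[E_n(p,q)=n\,\eta(x_p\wedge x_q).\]
This element belongs to $B/R$ by property (2). By property (3), we have
\begin{equation}\label{Eq:En}
n\,\eta(x\wedge y)=E_n(\bar x,\bar y)\qquad\text{for all $x,y\in I$ with }\bar x,\bar y\in C[n].
\end{equation}
Indeed, adding $x'\in I^2$ to $x$ changes the left-hand side by $\eta(x'\wedge ny)=0$, and likewise for $y$. So $E_n$ is bi-additive and alternating on $C[n]$.

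\begin{lemm}\label{Lem:Cyclic}
Let $z\in B$ satisfy $\partial z=0$. There are an integer $n\geq 1$, invertible in $\K$, and a basis $p,q$ of $C[n]\simeq(\Z/n\Z)^2$, such that the class of $z$ modulo $R$ is a multiple of $E_n(p,q)$.
\end{lemm}
\begin{proof}
By Lemma~\ref{Lem:Eta}, this class is $\eta(\omega)$ for some $\omega$ in the kernel of
\[\kappa\colon\textstyle\bigwedge^2I\to I\otimes C,\qquad x\wedge y\mapsto x\otimes\bar y-y\otimes\bar x;\]
here we use that $I$ is a direct summand of $\Div(C)$. Tensor products commute with direct limits. So there is a finitely generated subgroup $L\subset I$, with image $\bar L\subset C$, such that $\omega\in\bigwedge^2L$ and $\kappa(\omega)=0$ in $L\otimes\bar L$. Choose a basis $(y_i)$ of $L$ such that $\bar L$ is the direct sum of the cyclic groups $\Z\bar y_i$, and write $\omega=\sum_{i<k}\omega_{ik}\,y_i\wedge y_k$. The equation $\kappa(\omega)=0$ says that $\omega_{ik}\bar y_i=\omega_{ik}\bar y_k=0$ for all $i<k$. By \eqref{Eq:En}, $\eta(\omega)$ is then a sum of values of forms $E_n$.

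For $a,b\in C[nk]$, equation \eqref{Eq:En} gives $E_n(ka,kb)=kE_{nk}(a,b)$. Since $C$ is divisible, we may thus assume that a single form $E_{n_1}$ occurs. Write $n_1=nn'$, where $n$ is invertible in $\K$ and $n'$ is a power of the characteristic ($n'=1$ in characteristic $0$). We have $C[n_1]=C[n]\oplus C[n']$, the orders of the two summands are coprime, and $C[n']$ is cyclic. So if $p,q$ is a basis of $C[n]$, every value of the alternating form $E_{n_1}$ is a multiple of $E_{n_1}(p,q)=n'E_n(p,q)$.
\end{proof}

We recall the following description of the Weil pairing $e_n$, for $n$ invertible in $\K$ (see \cite{How}, or \cite[III.8 and Exercise~3.16]{Sil}). Let $D,D'\in I$ have disjoint supports and sums $p,q\in C[n]$, and let $f,f'$ be functions with divisors $nD,nD'$. Then $e_n(p,q)=f(D')/f'(D)$, up to the choice of a sign convention. If $p,q$ is a basis of $C[n]$, this is a primitive $n$-th root of unity.

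\begin{lemm}\label{Lem:Weil}
If $n$ is invertible in $\K$ and $p,q\in C[n]$, then $\nu(j(E_n(p,q)))=e_n(p,q)$.
\end{lemm}
\begin{proof}
Formula \eqref{Eq:Hex} gives
\[H(q,0,p;0)=\big(\ed q0-\ed qp\big)+\big(\ed0p-\ed0q\big)+\big(\ed pq-\ed p0\big).\]
Let $f_p,f_q$ be functions with divisors $nx_p,nx_q$. Then $j(E_n(p,q))$ is the class of
\[j_q(1/f_p)\;j_0(f_p/f_q)\;j_p(f_q).\]
The product of the three functions is $1$. By Lemma~\ref{Lem:Jonq}, the value of the normal multiplier at a general point $-a$ is therefore
\[\frac{1}{f_p(a-q)}\cdot\frac{f_p(a)}{f_q(a)}\cdot f_q(a-p).\]
Take $D=(p)-(0)$, $f=f_p$, $D'=(a)-(a-q)$, and $f'(b)=1/f_q(a-b)$. Then $\dv f'=nD'$, and the expression above is $f(D')/f'(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAb}]
An element of $\Ine(C)^{\ab}$ with constant multiplier has the form $j(z)$ with $\partial z=0$. By Lemma~\ref{Lem:Cyclic}, it equals $k\,j(E_n(p,q))$ for an integer $k$ and a basis $p,q$ of some $C[n]$. By Lemma~\ref{Lem:Weil}, its multiplier is the root of unity $e_n(p,q)^k$. If this multiplier is $1$, then $n$ divides $k$, and the element is zero because $nE_n(p,q)=E_n(np,q)=0$. So $\nu$ is injective on $\Ine(C)^{\ab}$. Lemma~\ref{Lem:Weil} also shows that every root of unity is a multiplier, and Lemma~\ref{Lem:Image} completes the exact sequence.
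\end{proof}

The proof of the corollary identifies $\delta$ with a count of base-points. Similar counts were used as obstructions to regularisation in \cite{BD} and \cite{LS}.

\begin{proof}[Proof of Corollary~\ref{CoroReg}]
Let $\mathcal N$ be the normal bundle of $C$ in $\Pn$. The differential of $S_D\to\Pn$ identifies the normal bundle of $C$ in $S_D$ with $\mathcal N(-D)$. The isomorphism $S_{D(g)}\to S_{D(g^{-1})}$ thus induces an isomorphism $\mathcal N(-D(g))\to\mathcal N(-D(g^{-1}))$, which is the multiplication by $\nu(g)$. Hence
\[\delta(g)=D(g^{-1})-D(g).\]
If $\nu(g)$ is constant, $g$ therefore lifts to an automorphism of $S_{D(g)}$.

Conversely, suppose that $g$ is conjugate to an automorphism of a smooth projective surface. Being non-rational, $C$ corresponds to a curve of fixed points on this surface, which we may make smooth by blowing up fixed points. Then $\nu(g)$ is an automorphism of a line bundle on $C$, so it is constant. All the assertions now follow from Theorem~\ref{ThmAb}.
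\end{proof}

\section{The inertia group as an abstract group}
To prove Theorem~\ref{ThmIso}, we have to recover $C(\K)$ from $\Ine(C)$. We do this with the subgroups
\[V_p=\{D\in I^2\ |\ \iota_pD=-D\},\qquad p\in C.\]
If $D\in V_p$, then $D=\dv f$ with $f\cdot\iota_p^*f$ constant, and we may scale $f$ so that this constant is $1$. By Hilbert's Theorem~90, $f=\iota_p^*u/u$ for some $u$. Thus $V_p$ is the image under $\delta$ of the abelian group $j_p(\K(C)^*)$. It has infinite rank.

We need the following consequence of the classification of birational maps by degree growth \cite{DF}, and of the description of the centralisers of loxodromic maps. For both, over any algebraically closed field, see \cite[Section~4]{BC}.

\begin{prop}\label{Prop:Dyn}
Let $g\in\Bir(\Pn)$ be an element which is not birationally conjugate to an automorphism of a smooth projective surface. Then either $g$ is conjugate to a birational map of $\mathbb P^1\times\mathbb P^1$ that preserves one of the two rulings, or the centraliser of $g$ has a cyclic subgroup of finite index.
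\end{prop}

\begin{lemm}\label{Lem:Abelian}
If $J\subset\Ine(C)$ is an abelian subgroup and $\delta(J)$ has rank at least $2$, then $\delta(J)\subset V_p$ for some $p\in C$.
\end{lemm}
\begin{proof}
Choose $g\in J$ with $\delta(g)\ne0$; it has infinite order. Its centraliser contains $J$, so it is not virtually cyclic. By Corollary~\ref{CoroReg} and Proposition~\ref{Prop:Dyn}, we can write $\K(\Pn)=\K(x,y)$ in such a way that $g$ preserves $\K(y)$. As $C$ is not rational, it defines a curve of $\mathbb P^1\times\mathbb P^1$ on which $x$ and $y$ are not constant. Hence any element of $\Ine(C)$ that preserves $\K(y)$ fixes $y$, and belongs to $\PGL(2,\K(y))$. This applies to $g$. Since $g$ has infinite order, its field of invariants is exactly $\K(y)$. This field is thus preserved by $J$, and $J\subset\PGL(2,\K(y))$.

The elements of $J$ fix $\xi=x_{|C}$, so $\K(C)=\K(y)(\xi)$ has degree at most $2$ over $\K(y)$. As $C$ has genus $1$, the extension is quadratic and separable, and its involution is $\iota_p^*$ for some $p$. The derivatives of $f\in J$ at its two fixed points $\xi$ and $\iota_p^*\xi$ are $\nu(f)$ and $\iota_p^*\nu(f)$. They are inverse to each other, so $\delta(f)\in V_p$.
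\end{proof}

\begin{lemm}\label{Lem:Orders}
Let $p,q,r\in C$. If $q-p$ has infinite order, then $V_p\cap V_q=0$. Otherwise, $V_p\cap V_q\subset V_r$ if and only if $r-p\in\Z(q-p)$. In particular, $V_p\subset V_r$ only if $p=r$.
\end{lemm}
\begin{proof}
An element of $V_p$ belongs to $V_r$ if and only if it is invariant under $\iota_p\iota_r$, the translation by $r-p$. This gives the first assertion and the ``if'' part of the second. Assume that $Z=\Z(q-p)$ is finite. For general $a,b\in C$, put
\[D=(1-\iota_p)\sum_{c\in Z}\big((a+c)-2(a+b+c)+(a+2b+c)\big).\]
This divisor lies in $V_p\cap V_q$, and its points of coefficient $-2$ form the coset $a+b+Z$. If $D\in V_r$, this coset is invariant under the translation by $r-p$, so $r-p\in Z$. The last assertion is the case $q=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIso}]
A homomorphism $\alpha$ sends the relations \eqref{R1} and \eqref{R2} to relations of the same kind, so $\alpha_*$ exists by Theorem~\ref{ThmPres}. It is an isomorphism if $\alpha$ is one.

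Conversely, we show that the abstract group $\Ine(C)$ determines $C(\K)$ up to isomorphism. By Theorem~\ref{ThmAb}, the torsion subgroup of $\Ine(C)^{\ab}$ is $\mu(\K)$, which determines $\car(\K)$. Moreover, $\delta$ is the canonical map onto the quotient of $\Ine(C)^{\ab}$ by its torsion. By Lemmas~\ref{Lem:Abelian} and~\ref{Lem:Orders}, the groups $V_p$ are pairwise distinct, and they are exactly the maximal ones among the groups $\delta(J)$ of rank at least $2$ with $J$ abelian. This family of subgroups is therefore determined by $\Ine(C)$. The number of its members that contain $V_p\cap V_q$ is the order of $q-p$ when this order is finite, and is infinite otherwise. So $\Ine(C)$ determines which orders, finite or infinite, occur in $C(\K)$. Lastly, $\Ine(C)$ has the cardinality of $\K$.

The divisible group $C(\K)$ is determined by its torsion and its rank. Its $l$-primary torsion is $(\mathbb Q_l/\Z_l)^2$ for each prime $l\ne\car(\K)$. For $l=\car(\K)$ it is $\mathbb Q_l/\Z_l$ or $0$, according to whether the order $l$ occurs or not. If no element has infinite order, the rank is $0$. Otherwise $\K$ is not algebraic over a finite field, and the rank equals the cardinality of $\K$ by \cite[Theorem~10.1]{FJ}.
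\end{proof}

\begin{proof}[Proof of Corollary~\ref{CoroHopf}]
The first assertion holds because $C(\C)\simeq(\mathbb R/\Z)^2$. For the second, let $n\ge2$ be invertible in $\K$, and let $n_*$ be induced by the multiplication by $n$. Since $C$ is divisible, every generator is the image of a generator: divide $p,a,b,c$ by $n$ and solve for the last entry. So $n_*$ is surjective. If $e\in C[n]$ is non-zero and $a,b$ are general, the symbol $[p;\iota_pa,\iota_pb,a+e,b-e]$ is not split, but its image is. So $n_*$ is not injective.
\end{proof}

\begin{rema}
If $\car(\K)\ne2$, the free product of \cite{Bla} is generated by the involutions $\sigma_p=[p;a,b,c,d]$, where $a,b,c,d$ are the four halves of $-p$. The endomorphism $2_*$ sends $\sigma_p$ to the split symbol $[2p;-p,-p,-p,-p]$. So the quotient of $\Ine(C)$ by the normal closure of this free product still surjects onto $\Ine(C)$.
\end{rema}

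\end{document}
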